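\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite,hyperref}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\parskip=\medskipamount
\allowdisplaybreaks

\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\fE}{{\mathfrak E}}
\newcommand{\fe}{{\mathfrak e}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\rd}{{\rm d}}
\newcommand{\ri}{{\rm i}}
\newcommand{\re}{{\rm e}}
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\newcommand{\Ups}{\Upsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rea}{\operatorname{Re}}
\newcommand{\intc}{\int\rd^4x\,\rd^2\theta\,\cE\,}
\newcommand{\intf}{\int\rd^4x\,\rd^2\theta\,\rd^2\bar\theta\,E\,}

\begin{document}

\begin{titlepage}
\vspace{10mm}
\begin{center}
{\Large\bf Classification of duality-invariant models for\\[2mm]
nonlinear supersymmetric electrodynamics}
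\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{10mm}

\begin{abstract}
We classify the non-degenerate $\sU(1)$ duality-invariant models for an $\cN=1$
vector multiplet in supergravity whose self-coupling depends on first spinor
derivatives of the field strength, including $\cD^\alpha W_\alpha$. The
differential self-duality equation previously used for these models lacks a term.
We restore it and give the general solution, both with and without this term. We
then derive a necessary and sufficient test for a weak-field action to have a
self-dual continuation off the Bianchi identity, and show that this continuation
is unique. A vacuum of Fayet-Iliopoulos type turns out to be incompatible with the
standard superfield rotations. For spontaneously broken local supersymmetry,
duality can instead be realised in the unitary gauge, and we find all models
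invariant in this sense. Of the models proposed by Kuzenko and Stirling for the
broken phase, only those based on the Maxwell and Born-Infeld Lagrangians are
invariant. A different coupling works for every self-dual electrodynamics.
\end{abstract}
\end{titlepage}

\section{Introduction}\label{sec1}

A model for nonlinear electrodynamics is invariant under continuous duality
rotations when its Lagrangian obeys a certain first-order differential equation
\cite{GZ1,GR,GZ2}. Kuzenko and Theisen extended this theory to vector
supermultiplets \cite{KT1,KT2}, and the $\cN=1$ case was coupled to supergravity
in \cite{KMcC,KMcC2}; see \cite{K26} for a recent review. Given an action
$S[W,\bar W]$ for the chiral field strength $W_\alpha$, the rotations are
\begin{equation}\label{rot}
\delta W_\alpha=\lambda M_\alpha~,\qquad \delta M_\alpha=-\lambda W_\alpha~,\qquad
\ri M_\alpha:=2\frac{\delta S}{\delta W^\alpha}~.
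\end{equation}
We call them \emph{superfield rotations}. The condition for invariance is
\begin{equation}\label{SD}
\im\intc\big(W^2+M^2\big)=0~,
\end{equation}
and it must hold for an arbitrary covariantly chiral spinor $W_\alpha$.

The models of interest here are
\begin{equation}\label{action}
S=\frac14\intc W^2+{\rm c.c.}+\frac14\intf W^2\bar W^2\,\Lambda(u,\bar u,p,\bar p)~,
\end{equation}
where
\begin{equation}
u:=\frac18(\cD^2-4\bar R)W^2~,\qquad p:=\cD^\alpha W_\alpha~.
\end{equation}
The Bianchi identity reads $p=\bar p$. The dynamics therefore involves only the
restriction of $\Lambda$ to real $p$, whereas \eqref{SD} requires a
\emph{continuation} to complex $p$. Dependence on $p$ cannot be avoided if one
wishes to include the Fayet-Iliopoulos (FI) term of Cribiori, Farakos, Tournoy and
Van Proeyen \cite{CFTVP}, for which $\Lambda=\xi p/(2u\bar u)$.

Ivanov, Lechtenfeld and Zupnik \cite[eq.~(2.23)]{ILZ} reduced \eqref{SD} to
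\begin{equation}\label{trunc}
\im\big\{\Gamma-\bar u\Gamma^2+2u\bar u\,\Lambda_p^2\big\}=0~,\qquad
\Gamma:=\pa_u(u\Lambda)~,
\end{equation}
where subscripts denote partial derivatives. Kuzenko and Stirling \cite{KS} found
the first solutions of \eqref{trunc} with $\Lambda_p\neq0$. They took a family of
$p$-independent solutions and replaced its parameter by a function of $p+\bar p$.
This led them to conclude that the model of \cite{CFTVP}, and a large family of
its nonlinear extensions, are duality invariant. They left open the construction
of solutions with $\Lambda_p\neq\pm\Lambda_{\bar p}$.

In this paper we solve the general problem for the class \eqref{action}, under
non-degeneracy conditions stated below. Some conclusions of \cite{KS} have to be
revised along the way. Our results are the following.
\begin{itemize}
\item Equation \eqref{trunc} is not equivalent to \eqref{SD}, because the term
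$\frac12p\Lambda_p(1-2\bar u\Gamma)$ is missing from the braces. The solutions of
\cite{KS} that depend on $p+\bar p$ do not satisfy \eqref{SD}. Moreover, no smooth
continuation makes a model with an isolated vacuum $\langle D\rangle\neq0$
satisfy \eqref{SD}.
\item A change of variables linearises the complete equation and gives its general
solution, eq.~\eqref{gen}. It also gives the general solution of \eqref{trunc},
eq.~\eqref{gentrunc}, which settles the problem as posed in \cite{KS}.
\item A physical weak-field action has an analytic self-dual continuation if and
only if it obeys the selection rule \eqref{rule}. The continuation is unique, and
we construct it.
\item When local supersymmetry is broken, there is a second realisation of
duality, which we call \emph{unitary-gauge rotations}. All models invariant under
it are given by \eqref{allbroken}. The model of \cite{CFTVP} is one of them. Among
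its extensions proposed in \cite{KS}, only the Born-Infeld one is invariant, and
only under rescaled rotations.
\end{itemize}

Several earlier constructions are closely related to ours. The auxiliary
superfield formalism of \cite{K13,ILZ} is not affected by the missing term. It
generates the self-dual weak-field actions from an invariant function of three
variables \cite{ILZ}. However, that function is tied to the continued action, so
it gives no direct test for a physical action known only at $p=\bar p$. Our change
of variables is designed to provide one. It combines the bosonic Ivanov-Zupnik
transformation \cite{IZ} with a Legendre transformation in the auxiliary field.
That electric and magnetic FI parameters form a duality doublet was observed in
\cite{K09}, see also \cite{ADJT}. The unitary gauge was used for the new FI term
in \cite{CFTVP}, and its rigid counterpart was developed for nonlinear models in
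\cite{CFT,BLST2}.

Section \ref{sec2} derives the self-duality equation, and section \ref{sec3}
solves it. Superconformal models are described in section \ref{sec4}, and broken
local supersymmetry in section \ref{sec5}. Section \ref{sec6} discusses the scope
of the results. We use the conventions of \cite{Ideas}, as does \cite{KS}. In
particular,
\begin{equation}\label{chiralrule}
W^\alpha W^\beta=-\frac12\varepsilon^{\alpha\beta}W^2~,\qquad
\intf X=-\frac14\intc(\bar\cD^2-4R)X~.
\end{equation}

\section{The self-duality equation}\label{sec2}

In this section $W_\alpha$ is an unconstrained covariantly chiral spinor. Varying
\eqref{action} and integrating by parts gives
\begin{subequations}\label{M}
\begin{align}
\ri M_\alpha&=W_\alpha+N_\alpha~,\qquad
N_\alpha:=-\frac14(\bar\cD^2-4R)\big(\bar W^2Z_\alpha\big)~,\\
Z_\alpha&:=W_\alpha\Big[\Lambda+\frac18(\cD^2-4\bar R)(W^2\Lambda_u)\Big]
-\frac12\cD_\alpha(W^2\Lambda_p)~.
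\end{align}
\end{subequations}
This agrees with eq.~(2.17) of \cite{ILZ}. A product of three undifferentiated
$\bar W$'s vanishes, so $\bar W^2N_\alpha=-2\bar u\,\bar W^2Z_\alpha$. Since
$W^2+M^2=-(2W^\alpha+N^\alpha)N_\alpha$, the rule \eqref{chiralrule} gives
\begin{equation}\label{step1}
\intc(W^2+M^2)=-2\intf\bar W^2\big(W^\alpha Z_\alpha-\bar u\,Z^\alpha Z_\alpha\big)~.
\end{equation}

Define $\chi_\alpha:=W^\beta\cD_\alpha W_\beta=-\frac12\cD_\alpha W^2$. Then
\begin{equation}
Z_\alpha=\Gamma\,W_\alpha+\Lambda_p\,\chi_\alpha+O(W^2)~.
\end{equation}
Here $O(W^2)$ stands for terms with two undifferentiated $W$'s, which drop out of
\eqref{step1}. From \eqref{chiralrule} and
$W^2u=-\frac14W^2(\cD^\alpha W^\beta)(\cD_\alpha W_\beta)$ we obtain
\begin{equation}\label{Wchi}
W^\alpha\chi_\alpha=\frac12\,p\,W^2~,\qquad \chi^\alpha\chi_\alpha=-2u\,W^2~.
\end{equation}
Consequently,
\begin{subequations}\label{Q}
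\begin{gather}
\intc(W^2+M^2)=-2\intf W^2\bar W^2\,Q~,\\
Q:=\Gamma-\bar u\Gamma^2+2u\bar u\,\Lambda_p^2+\frac12p\Lambda_p(1-2\bar u\Gamma)~.
\end{gather}
\end{subequations}
The last term of $Q$ comes from $W^\alpha\chi_\alpha$, and it is absent from
\eqref{trunc}. As a check, the same algebra occurs in the auxiliary superfield
formalism, where the term is kept. Indeed, eq.~(3.13b) of \cite{KS} turns into
\eqref{Q} under $\eta\to W$, $W\to\ri M$ and ${\mathfrak F}\to-2\Lambda$.

The condition $\im Q=0$ is clearly sufficient for \eqref{SD}. To see that it is
necessary, take flat superspace and switch off the fermionic components of
$W_\alpha$. Then \eqref{Q} reduces to $-8\int\rd^4x\,u\bar uQ$, an algebraic
functional of the unconstrained fields $D_\alpha W_\beta|$. Its imaginary part
vanishes identically only if $\im Q=0$.

The equation becomes much simpler in terms of the bosonic Lagrangian
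\begin{equation}\label{L}
L(u,\bar u,p,\bar p):=-\frac12(u+\bar u)+u\bar u\,\Lambda~.
\end{equation}
Any real function $L$ defines an action \eqref{action} in the domain $u\neq0$.
From $L_u=-\frac12+\bar u\Gamma$ and $L_p=u\bar u\Lambda_p$ we get
\begin{equation}\label{QL}
4u\bar u\,Q=u(1-4L_u^2)+8L_p^2-4pL_uL_p~.
\end{equation}
We now introduce
\begin{equation}\label{vars}
D=a+\ri b:=-\frac12p~,\qquad \om:=u+\frac12D^2~,\qquad
\cL(\om,\bar\om,a,b):=L(u,\bar u,p,\bar p)~.
\end{equation}
On the Bianchi surface $b=0$, the bosonic parts of $a$ and $\om$ are the auxiliary
field and the invariant $\frac14(F^{ab}F_{ab}+\ri F^{ab}\tilde F_{ab})$. The chain
rule gives $L_u=\cL_\om$ and $L_p=-\frac12(\cL_D+D\cL_\om)$, where
$\cL_D=\frac12(\cL_a-\ri\cL_b)$. All mixed terms in \eqref{QL} then cancel, leaving
\begin{equation}
4u\bar u\,Q=\om(1-4\cL_\om^2)-\frac12D^2+2\cL_D^2~.
\end{equation}
Thus \emph{the model \eqref{action} satisfies \eqref{SD} if and only if}
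\begin{equation}\label{main}
\im\big\{\om(1-4\cL_\om^2)\big\}=ab+\cL_a\cL_b~.
\end{equation}
For comparison, a bosonic Lagrangian $L(\om,\bar\om)$ is self-dual when \cite{KT2}
\begin{equation}\label{bos}
\im\big\{\om(1-4L_\om^2)\big\}=0~.
\end{equation}

The derivation is unchanged if $\Lambda$ also depends on duality-inert
superfields. In particular, the super-Weyl invariant form of \eqref{action} is
obtained by the replacement \cite{KS}
\begin{equation}\label{Weyl}
\Lambda\to\frac1{\Ups^2}\,\Lambda\Big(\frac u{\Ups^2},\frac{\bar u}{\Ups^2},
\frac p\Ups,\frac{\bar p}\Ups\Big)~,
\end{equation}
where $\Ups$ is the real compensator. This maps solutions of \eqref{main} to
solutions, because both sides scale as $\Ups^2$.

Let us examine the family of \cite[eq.~(5.1a)]{KS}. There $L$ is independent of
$\im p$ and solves \eqref{trunc}, and $L_p$ is real. By \eqref{QL}, self-duality
requires in addition
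\begin{equation}
L_p\,\big(\rea p\,\im L_u+\im p\,\rea L_u\big)=0~.
\end{equation}
The coefficient of $\im p$ gives $L_p\rea L_u=0$. Hence $L_p=0$ wherever the
coefficient $\rea L_u$ of the Maxwell term is non-zero.

For FI-type models this cannot be repaired by another continuation. Let $\om=0$,
$D=a_0\in{\mathbb R}$ be a vacuum, so that $\cL_a=0$ there, and let $\cL$ be of
class $C^2$ near it. At $\om=0$, eq.~\eqref{main} reads $ab+\cL_a\cL_b=0$. Its
$b$-derivative at the vacuum is
\begin{equation}
a_0+\cL_{ab}\,\cL_b=0~.
\end{equation}
If $a_0\neq0$, then $\cL_b\neq0$ nearby. Since $\cL_a\cL_b=0$ at $\om=b=0$, it
follows that $\cL_a=0$ on a whole interval around $a_0$. We conclude that
\emph{in a model obeying \eqref{SD}, an isolated vacuum has $D=0$.}

The obstruction can be seen directly in the equations of motion. In flat
superspace, for $W_\alpha=D\theta_\alpha$ with constant $D$, eq.~\eqref{M} gives
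$\ri M_\alpha=2\cL_D\theta_\alpha$. The model of \cite{CFTVP}, continued as in
\cite{KS}, has
\begin{equation}
\cL=-\rea\om+\frac12(a^2-b^2)-\xi a~.
\end{equation}
Its vacuum is $W_\alpha=\xi\theta_\alpha$, $M_\alpha=0$. A finite rotation
\eqref{rot} changes $D=\xi$ into $\xi\cos\lambda$, which is not a solution. This
does not conflict with the electric-magnetic duality of the gauge field found in
\cite{CFTVP}, and we return to that model in section \ref{sec5}.

\section{Auxiliary variables and the general solution}\label{sec3}

Write $\cL=-\rea\om+I$ and define
\begin{equation}\label{transf}
\nu:=\om(1-I_\om)^2~,\qquad j:=I_a~,\qquad
\fE:=I-\om I_\om^2-\bar\om I_{\bar\om}^2-ja~.
\end{equation}
We call $\cL$ non-degenerate if $I_\om\neq1$ and the map $(\om,a)\mapsto(\nu,j)$
has non-zero Jacobian at fixed $b$. Then $\fE$ may be viewed locally as a function
of $\nu$, $\bar\nu$, $j$ and $b$. Using
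$\rd\nu=(1-I_\om)\big[(1-I_\om)\rd\om-2\om\,\rd I_\om\big]$, we find
\begin{equation}\label{dE}
\rd\fE=\frac{I_\om}{1-I_\om}\,\rd\nu+\frac{I_{\bar\om}}{1-I_{\bar\om}}\,\rd\bar\nu
-a\,\rd j+I_b\,\rd b~.
\end{equation}
The inverse transformation is therefore
\begin{equation}\label{inverse}
\om=\nu(1+\fE_\nu)^2~,\qquad a=-\fE_j~,\qquad
I=\fE+\nu\fE_\nu^2+\bar\nu\fE_{\bar\nu}^2-j\fE_j~.
\end{equation}
Conversely, take any real $\fE$ for which $\fE_\nu\neq-1$ and the first two
relations are invertible. Differentiating \eqref{inverse} gives
$I_\om=\fE_\nu/(1+\fE_\nu)$, $I_a=j$ and $I_b=\fE_b$, so that \eqref{transf} is
recovered.

It follows from \eqref{dE} that
\begin{equation}\label{LHS}
\om(1-4\cL_\om^2)=4\om I_\om(1-I_\om)=4\nu\fE_\nu~,\qquad
ab+\cL_a\cL_b=j\fE_b-b\fE_j~.
\end{equation}
We set $\nu=|\nu|\re^{\ri\varphi}$ and $\zeta:=j+\ri b=|\zeta|\re^{\ri\vartheta}$.
The real and imaginary parts of $\zeta$ play the roles of the electric and
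magnetic FI parameters of \cite{K09}. Since $\pa_\varphi\fE=-2\im(\nu\fE_\nu)$ and
$\pa_\vartheta\fE=j\fE_b-b\fE_j$, eq.~\eqref{main} becomes linear:
\begin{equation}\label{linear}
\big(2\pa_\varphi+\pa_\vartheta\big)\fE=0~.
\end{equation}
Hence, locally for $\zeta\neq0$, \emph{the general non-degenerate solution of
\eqref{main} is given by \eqref{inverse} with}
\begin{equation}\label{gen}
\fE=f\big(\nu\bar\zeta/\zeta,\ \bar\nu\zeta/\bar\zeta,\ |\zeta|\big)~,
\end{equation}
\emph{where $f$ is an arbitrary real function.}

The same method solves \eqref{trunc}. Regard $L$ as a function of $u$, $\bar u$,
$a$ and $b$. Dropping the last term of \eqref{QL}, we see that \eqref{trunc} is
\begin{equation}
\im\big\{u(1-4L_u^2)\big\}=L_aL_b~.
\end{equation}
Apply \eqref{transf} with $(\om,\cL)$ replaced by $(u,L)$. The result is
$(2\pa_\varphi+j\pa_b)\fE=0$, whose general solution for $j\neq0$ is
\begin{equation}\label{gentrunc}
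\fE=f\big(\nu\,\re^{-2\ri b/j},\ \bar\nu\,\re^{2\ri b/j},\ j\big)~.
\end{equation}
The condition $\Lambda_p\neq\pm\Lambda_{\bar p}$ means $L_aL_b\neq0$, and here
$L_aL_b=-2\pa_\varphi\fE$. The solutions sought in \cite{KS} are thus exactly
those for which $f$ depends on the phase of its first argument. An example is
$f(n,\bar n,j)=-\frac12j^2+n^2+\bar n^2$. It is non-degenerate for small $\nu$,
because the Jacobian of $(\nu,j)\mapsto(u,a)$ equals one at $\nu=0$. From now on
we consider only the complete equation \eqref{main}.

Some solutions of \eqref{main} can be written without parameters. With
$\sigma:=-\frac12D^2$, the equation takes the symmetric form
\begin{equation}
\im\big\{\om(1-4\cL_\om^2)+\sigma(1-4\cL_\sigma^2)\big\}=0~.
\end{equation}
Any two self-dual bosonic Lagrangians $L_1$ and $L_2$ therefore give a solution,
\begin{equation}\label{sum}
\cL=L_1(\om,\bar\om)+L_2(\sigma,\bar\sigma)~.
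\end{equation}
In addition, \eqref{main} is invariant under $(a,b)\to(ca,b/c)$ for real $c\neq0$.
Applying this to the models $\cL=L_1(u,\bar u)$ of \cite{KT1} produces the
solutions
\begin{equation}\label{squeeze}
\cL=L_1(u_c,\bar u_c)~,\qquad u_c:=\om-\frac12\big(ca+\ri b/c\big)^2~.
\end{equation}

We now ask which physical models are self-dual. A physical model is specified by
the restriction
\begin{equation}
\ell(\om,\bar\om,a):=\cL(\om,\bar\om,a,0)~.
\end{equation}
By section \ref{sec2}, an isolated vacuum must lie at $a=0$. We therefore consider
\emph{weak-field} Lagrangians, which are real analytic near the origin and obey
\begin{equation}\label{weak}
\ell_\om=-\frac12~,\qquad \ell_a=0~,\qquad \ell_{aa}=\mu\neq0
\qquad\text{at }\om=a=0~.
\end{equation}
At the origin, the Jacobian matrix of $(\om,a)\mapsto(\nu,j)$ is triangular with
determinant $\mu$. Applying \eqref{transf} to $\ell$ thus gives a convergent
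series
\begin{equation}
\fe(\nu,\bar\nu,j)=\sum_{k,l,m\geq0}\fe_{klm}\,\nu^k\bar\nu^lj^m~.
\end{equation}
\emph{A weak-field Lagrangian $\ell$ has an analytic continuation obeying
\eqref{main} if and only if}
\begin{equation}\label{rule}
\fe_{klm}=0\quad\text{unless $m$ is even and }m\geq2|k-l|~.
\end{equation}
\emph{The continuation is then unique, and it is given by \eqref{inverse} with}
\begin{equation}\label{cont}
\fE=\sum\fe_{klm}\,\nu^k\bar\nu^l\,\zeta^{m/2-k+l}\,\bar\zeta^{\,m/2+k-l}~.
\end{equation}

To prove this, note that \eqref{transf} and \eqref{inverse} contain no derivatives
with respect to $b$. They therefore commute with the restriction to $b=0$. Any
analytic continuation of $\ell$ is then non-degenerate at the origin, and its
transform $\fE$ is analytic with $\fE|_{b=0}=\fe$. By \eqref{linear}, the
continuation is self-dual precisely when every monomial
$\nu^k\bar\nu^l\zeta^r\bar\zeta^s$ in $\fE$ obeys $2(k-l)+r-s=0$. At $b=0$ such a
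monomial becomes $\nu^k\bar\nu^lj^m$, with $m=r+s$. Given $(k,l,m)$, these two
linear equations fix $r$ and $s$. The solution consists of non-negative integers
exactly when $m$ is even and $m\geq2|k-l|$. This proves necessity and uniqueness.

Conversely, suppose that \eqref{rule} holds. The series \eqref{cont} is real, and
it converges because it has the same coefficients and degrees as $\fe$. At the
origin $\fE_\nu=\fE_j=0$ and $\fE_{jj}=-1/\mu$, so \eqref{inverse} is invertible.
It defines an analytic solution of \eqref{main} that reduces to $\ell$ at $b=0$.
This completes the proof.

The superfield coupling $\Lambda$ may have a pole at $u=0$ even when $\cL$ is
analytic. However, \emph{if the physical $\Lambda$ is analytic at the origin, then
so is its self-dual continuation.} Indeed, let $J:=L+\rea u=u\bar u\Lambda$. In
terms of $J$, the equation $\im Q=0$ reads
\begin{equation}\label{Jeq}
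\im\Big\{uJ_u+\frac12pJ_p\Big\}=\im\big\{uJ_u^2+pJ_uJ_p-2J_p^2\big\}~.
\end{equation}
Assign weight 2 to $u$ and $\nu$, and weight 1 to $p$ and $\zeta$. By assumption
$\mu=1$, and \eqref{cont} gives $\fE=-\frac12|\zeta|^2$ up to terms of weight at
least four. Hence $J$ begins at weight four or higher.

Suppose that all terms of $J$ of weight below $w$ are divisible by $u\bar u$. Only
these terms contribute to the right-hand side of \eqref{Jeq} at weight $w$, and
their contribution is divisible by $u\bar u$. The left-hand side multiplies
$u^k\bar u^lp^r\bar p^s$ by $(2k-2l+r-s)/4\ri$. A monomial of weight $w$ with
$kl=0$ can therefore occur in $J$ only if $2k-2l+r-s=0$. Such monomials remain
linearly independent at $p=\bar p$, where $J$ is divisible by $u\bar u$. So they
are absent as well, and the claim follows by induction.

One consequence of \eqref{rule} is that $\fe$ is even in $j$, and hence that
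$\ell$ is even in the auxiliary field. Consider the couplings
$\Lambda={\mathfrak D}(p)/(u\bar u)$ of \cite{KS}, for which
\begin{equation}\label{Dmodels}
\ell=-\rea\om+h(a)~,\qquad h(a):=\frac12a^2+{\mathfrak D}(-2a)~.
\end{equation}
Here $\fe$ is the Legendre transform of $h$. In the weak-field case, such a model
has a self-dual continuation if and only if $\mathfrak D$ is even, and then
$\fE=\fe(|\zeta|)$. In general, evenness is not enough. The Lagrangian
$\ell=-\rea\om+\frac12a^2+a^2(\om^2+\bar\om^2)$ has $\fe_{202}=1$ and fails the
test.

\section{Superconformal duality-invariant models}\label{sec4}

The model obtained by the replacement \eqref{Weyl} is superconformal when $\Ups$
drops out. This means that $\cL$ is homogeneous of weight two, with $\om$ of
weight two and $D$ of weight one. The transformation \eqref{transf} respects these
weights. By \eqref{gen}, the general non-degenerate superconformal solution of
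\eqref{main} is therefore generated by
\begin{equation}
\fE=|\zeta|^2\,\phi\big(\nu/\zeta^2,\ \bar\nu/\bar\zeta^2\big)~,
\end{equation}
with $\phi$ an arbitrary real function.

Explicit examples follow from the ModMax Lagrangian \cite{BLST},
\begin{equation}
L_\gamma(\om,\bar\om)=-\cosh\gamma\,\rea\om+\sinh\gamma\,|\om|~.
\end{equation}
Inserting it in \eqref{squeeze} gives a deformation of the supersymmetric ModMax
theory \cite{BLST2,K21}, which is recovered at $c=1$. Inserting it in \eqref{sum}
for both $L_1$ and $L_2$ gives the two-parameter family
\begin{equation}\label{SC}
\cL=L_\gamma(\om,\bar\om)+\frac12\Big(\mu a^2-\frac{b^2}{\mu}\Big)~.
\end{equation}

For $\gamma=0$, the physical coupling is proportional to $p^2/(u\bar u)$. This is
the superconformal model of \cite[section 4]{KS}, which is thus indeed self-dual.
The required continuation is \eqref{SC}, and not the one proportional to
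$(p+\bar p)^2$.

This example provides another check of \eqref{main}. In \cite{KS} the model is
derived from the invariant auxiliary interaction
${\mathfrak F}=\kappa q\bar q/(v\bar v)$. Equations (3.15), (3.16) and (4.5) of
that paper give
\begin{equation}
u\bar u\Lambda=\kappa q\bar q-2\kappa^2(q^2+\bar q^2)~,\qquad p=q-4\kappa\bar q~.
\end{equation}
If we eliminate $q$ without imposing $p=\bar p$, we obtain
\begin{equation}
u\bar u\Lambda=\frac{4\kappa}{1-4\kappa}\,a^2+\frac{4\kappa}{1+4\kappa}\,b^2~.
\end{equation}
This is \eqref{SC} with $\gamma=0$ and $\mu=(1+4\kappa)/(1-4\kappa)$. For
$\kappa\neq0$ it solves \eqref{main} but not \eqref{trunc}.

\section{Models for spontaneously broken local supersymmetry}\label{sec5}

The obstruction of section \ref{sec2} arises because superfield rotations act on
$D$ as well as on $F_{ab}$. We now show that duality can survive in the broken
phase if only $F_{ab}$ is rotated. The Bianchi identity is imposed from here on,
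and no continuation is needed.

We add the action \eqref{action}, in its super-Weyl invariant form \eqref{Weyl},
to an off-shell supergravity-matter action $S_{\rm SG}$. Both $S_{\rm SG}$ and
$\Ups$ are assumed to be independent of the vector multiplet. We work in the
domain $u\neq0$, which contains every vacuum with $\langle D\rangle\neq0$.

Under local supersymmetry, the gaugino $\psi_\alpha:=W_\alpha|$ is shifted by
$\epsilon^\beta\cD_\beta W_\alpha|$. Up to nilpotent terms,
$\det(\cD_\beta W_\alpha)=-2u$, so the parameter can be chosen to cancel
$\psi_\alpha$ to lowest order in the fermions. Repeating this step raises the
order of the remainder each time. The unitary gauge
\begin{equation}\label{gauge}
\psi_\alpha=0
\end{equation}
is therefore attainable, and it fixes local supersymmetry completely. The Noether
identity for local supersymmetry contains the gaugino equation multiplied by the
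same invertible matrix. That equation thus follows from the others, and
\eqref{gauge} may be substituted into the action.

The component reduction is now short. It amounts to applying to the integrand a
differential operator of order four, with leading term
$\frac1{16}\cD^2\bar\cD^2$ \cite{Ideas,KMcC2}. The interaction contains four
factors of $W$ or $\bar W$, each of which vanishes at $\theta=0$. Only the leading
term contributes, with one derivative acting on each factor. The same argument
applies to the chiral integral of $W^2$. Finally, the gravitino terms in the
supercovariant field strength are proportional to $\psi$ or $\bar\psi$
\cite{KMcC2}, and so they vanish. The complete action, with no fermionic terms
omitted, is
\begin{equation}\label{unitary}
S=S_{\rm SG}+\int\rd^4x\,e\,\Ups^2\,
\ell\Big(\frac\om{\Ups^2},\frac{\bar\om}{\Ups^2},\frac D\Ups\Big)~.
\end{equation}
Here $\Ups$ and $D$ denote lowest components, and $\om$ is built from the ordinary
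field strength $F_{ab}$.

Let $a=d(\om,\bar\om)$ be a branch of solutions of $\ell_a=0$ on which
$\ell_{aa}\neq0$. Eliminating $D$ replaces $\ell$ in \eqref{unitary} by
\begin{equation}
L^*(\om,\bar\om):=\ell\big(\om,\bar\om,d(\om,\bar\om)\big)~.
\end{equation}
Let $\hat L:=\Ups^2L^*(\om/\Ups^2,\bar\om/\Ups^2)$. The \emph{unitary-gauge
rotations} are defined by
\begin{equation}\label{urot}
\delta F_{ab}=\lambda G_{ab}~,\qquad \delta G_{ab}=-\lambda F_{ab}~,\qquad
\tilde G^{ab}:=2\frac{\pa\hat L}{\pa F_{ab}}~.
\end{equation}
The supergravity and matter fields are inert, and $D$ follows from its equation of
motion. Every solution with $u\neq0$ is gauge equivalent to one obeying
\eqref{gauge}. A symmetry of the gauge-fixed equations is therefore a symmetry of
the full theory, acting on gauge orbits.

The condition for invariance follows by the Gaillard-Zumino argument
\cite{GZ1,GZ2,KT2}. Define
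\begin{equation}
\Delta:=\frac14\big(F^{ab}\tilde F_{ab}+G^{ab}\tilde G_{ab}\big)
=\im\big\{\om(1-4\hat L_\om^2)\big\}~.
\end{equation}
Let $\phi$ be the vielbein or $\Ups$, which are the only other fields in
$e\hat L$. The variation $\delta F=\lambda G$ induces
\begin{equation}\label{GZid}
\delta\tilde G^{ab}+\lambda\tilde F^{ab}=2\lambda\frac{\pa\Delta}{\pa F_{ab}}~,\qquad
\delta\,\frac{\pa(e\hat L)}{\pa\phi}=\lambda\,\frac{\pa(e\Delta)}{\pa\phi}~,
\end{equation}
where $\phi$-derivatives are taken at fixed $F_{mn}$. If $\Delta=0$, the Bianchi
identity $\rd F=0$ and the equation $\rd G=0$ rotate into each other, and all
other equations are unchanged. Conversely, the first relation shows that
\eqref{urot} is consistent only if $\Delta$ is independent of $F$. Invariance of
the vielbein equation then forces $\Delta=0$. Since $L^*_\om=\ell_\om$ on the
branch, \emph{the theory is invariant under \eqref{urot} if and only if}
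\begin{equation}\label{onshell}
\im\big\{\om(1-4\ell_\om^2)\big\}=0\qquad\text{at }a=d(\om,\bar\om)~.
\end{equation}

Every solution of \eqref{main} satisfies \eqref{onshell}, as one sees by setting
$b=\cL_a=0$. The converse is false, since \eqref{onshell} places no restriction on
$d$. By Taylor's formula, \emph{the general solution of \eqref{onshell} is}
\begin{equation}\label{allbroken}
\ell=L^*(\om,\bar\om)+\frac12H(\om,\bar\om,a)\big(a-d(\om,\bar\om)\big)^2~.
\end{equation}
Here $L^*$ is any solution of \eqref{bos}, and $d$ and $H$ are arbitrary real
functions, with $H\neq0$ at $a=d$. Supersymmetry is broken by the vector multiplet
when $d(0,0)\neq0$. The superspace action is recovered from \eqref{L} and
\eqref{vars}, which is the supersymmetrisation rule of \cite{BLST2}.

In particular, any self-dual electrodynamics $L$ can be combined with an FI term
by taking $\ell=L(\om,\bar\om)+\frac12a^2-\xi a$. The corresponding action is
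\begin{align}\label{newFI}
S={}&S_{\rm SG}+\Big\{\frac14\intc W^2+{\rm c.c.}\Big\}\nonumber\\
&+\frac14\intf\frac{W^2\bar W^2}{u\bar u}
\Big\{\Ups^2L\Big(\frac\om{\Ups^2},\frac{\bar\om}{\Ups^2}\Big)
+\frac{\om+\bar\om}2+\frac\xi2\,\Ups\,\cD^\alpha W_\alpha\Big\}~,
\end{align}
where $\om=u+\frac18(\cD^\alpha W_\alpha)^2$. It has $d=\xi$ and
$L^*=L-\frac12\xi^2$, and so it is invariant under \eqref{urot}. For the Maxwell
Lagrangian, \eqref{newFI} is the model of \cite{CFTVP}. For the Born-Infeld
Lagrangian, it has the form of the action proposed in \cite{CFT}.

The models of \cite[eq.~(5.3)]{KS} differ from \eqref{newFI} in that the self-dual
function is evaluated at $u$ instead of $\om$:
\begin{equation}\label{KSmodel}
\ell=L(u,\bar u)-\xi a~,\qquad u=\om-\frac12a^2~,\qquad \xi\neq0~.
\end{equation}
Let us determine which of them are invariant. The FI term may renormalise the
gauge coupling, so we allow the rescaled rotations $\delta F=\lambda G/\rho$,
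$\delta G=-\lambda\rho F$ with constant $\rho>0$. The condition for invariance is
then that $L^*/\rho$ obey \eqref{bos}, that is,
\begin{equation}\label{rho}
\im\big\{\om(\rho^2-4L_u^2)\big\}=0\qquad\text{at }a=d~.
\end{equation}

Write $u=-x+\ri y$, so that $2L_u=-(L_x+\ri L_y)$, and assume $L_x>0$. The
equation for the auxiliary field gives $d=\xi/L_x$. The relation
$\om=u+\xi^2/(2L_x^2)$ inverts the map $\om\mapsto u$, so $u$ ranges over an open
set. Substitute $\om=u+\frac12d^2$ into \eqref{rho} and use the self-duality of
$L$. What remains is $(\rho^2-1)y=d^2L_xL_y$, or
\begin{equation}\label{BI1}
L_y=g^2\,y\,L_x~,\qquad g^2:=\frac{\rho^2-1}{\xi^2}~,
\end{equation}
where the constant $g^2$ may have either sign. The self-duality equation for $L$
is
\begin{equation}
y\,(1-L_x^2+L_y^2)+2xL_xL_y=0~.
\end{equation}
Together with \eqref{BI1}, it gives $L_x^{-2}=1-2g^2x-g^4y^2$. Both derivatives of
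$L$ are now fixed, and up to an additive constant
\begin{equation}\label{BI}
L=\frac1{g^2}\Big\{1-\sqrt{1+g^2(u+\bar u)+\tfrac14g^4(u-\bar u)^2}\Big\}~.
\end{equation}
All steps can be reversed. Therefore, \emph{for any fixed $\xi\neq0$, the model
\eqref{KSmodel} obeys \eqref{rho} if and only if $L$ is the Born-Infeld Lagrangian
\eqref{BI} with $\rho^2=1+g^2\xi^2$, or its Maxwell limit with $\rho=1$.}

It was known that an FI term merely rescales the Born-Infeld Lagrangian
\cite{K09}. The argument above shows that this is the only way for self-duality to
survive in \eqref{KSmodel}. For example, adding the FI term of \cite{CFTVP} to the
supersymmetric ModMax theory with $\gamma\neq0$ destroys duality invariance,
whereas \eqref{newFI} with $L=L_\gamma$ preserves it.

\section{Discussion}\label{sec6}

The class \eqref{action} admits two inequivalent notions of $\sU(1)$ duality
invariance. Invariance under superfield rotations is governed by \eqref{main},
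with general solution \eqref{gen}. For weak-field models it is decided by the rule
\eqref{rule}, and the apparent freedom in continuing the action to $p\neq\bar p$
disappears. Invariance under unitary-gauge rotations is governed by the weaker
condition \eqref{onshell}, with general solution \eqref{allbroken}. Only the second
notion allows an isolated vacuum with $\langle D\rangle\neq0$.

The models of \cite{KS} fit into this scheme as follows. The couplings
\eqref{Dmodels} are invariant under unitary-gauge rotations whenever $h$ has a
non-degenerate critical point, since $L^*$ is then the Maxwell Lagrangian plus a
constant. Those of weak-field type are invariant under superfield rotations
exactly when $\mathfrak D$ is even, and they then need the continuation
\eqref{cont}. The idea of promoting a duality-invariant parameter to a function of
the auxiliary field works in general once $u$ is replaced by $\om$. Indeed, if
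$L(\om,\bar\om;\gamma)$ obeys \eqref{bos} for each $\gamma$, then
$\ell=L\big(\om,\bar\om;{\mathfrak D}(a)\big)$ obeys \eqref{onshell}.

Equation \eqref{unitary} also shows that two models with the same $L^*$ are
classically equivalent in the domain $u\neq0$. The inequivalent invariant theories
for broken local supersymmetry are thus labelled by a self-dual bosonic
Lagrangian. Its additive constant matters, because it contributes to the vacuum
energy.

Our analysis is limited to a single vector multiplet and to couplings without
higher derivatives of $W_\alpha$. The general solutions are local and assume
non-degeneracy, and we have not imposed causality conditions. The unitary-gauge
rotations have been defined on gauge orbits, and it would be useful to have a
closed superfield expression for them. It would also be interesting to extend the
rule \eqref{rule} to $\sU(n)$ duality, where the nilpotency argument of section
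\ref{sec2} is no longer sufficient.

\end{document}
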